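\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\bm}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\hat c}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Ov}{{\Omega_v}}
\newcommand{\Os}{{\Omega_s}}

\title[Energy estimates for 3D-1D modelling errors]{Energy estimates for the
modelling error in 3D-1D solute transport models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masri, Zeinhofer, Kuchta and Rognes have bounded the error committed when a
thin, pulsating vessel in a convection-diffusion model is replaced by its
centerline. We give a shorter proof of their estimates in the vessel and in
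its surroundings. One forward energy estimate takes the place of their two
backward-in-time dual problems, and the geometry enters through three
elementary lemmas. No solution is extended across the vessel wall, and neither
convexity of the domain nor extra time regularity of the reduced solution is
needed. The argument also yields bounds in the energy norm, and shows that a
hypothesis previously used to remove a logarithmic factor holds automatically.
\end{abstract}

\maketitle

\section{Introduction}

Blood vessels, perivascular spaces and plant roots exchange solutes with
surroundings that are far wider than they are. A full description involves a
concentration $c_v$ in the moving vessel $\Ov(t)$ and a concentration $c_s$ in
the surroundings $\Os(t)$. These satisfy
\begin{equation*}
  \partial_t c_i-\nabla\cdot(D_i\nabla c_i-\bm u_i c_i)=f_i
  \quad\text{in }\Omega_i(t),\qquad i\in\{v,s\},
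\end{equation*}
and are coupled by a flux $\xi(c_v-c_s)$ through the vessel wall. Resolving
the vessel is costly, so one often computes a concentration $\cc$ on its
centerline and a concentration $c$ in the whole domain $\Omega$ instead.

The analysis of such 3D-1D problems goes back to D'Angelo and
Quarteroni~\cite{DQ}. For elliptic equations, the modelling error was studied
by K\"oppl, Vidotto, Wohlmuth and Zunino~\cite{KVWZ} and by Laurino and
Zunino~\cite{LZ}. Masri, Zeinhofer, Kuchta and Rognes~\cite{MZKR} treated
time-dependent transport in moving, possibly annular vessels of diameter
$\epsilon$. Their main result consists of Propositions~7.1 and~7.2 (we use the
numbering of the arXiv version). It bounds $c_v-\cc$ and $c_s-c$ in
$L^2(0,T;L^2)$ at the rate $(\epsilon|\ln\epsilon|)^{1/2}$, up to terms in the
slope of the wall and the transverse velocity. Their proof rests on two dual
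problems over moving domains, uniform $H^1$ and $H^2$ extension operators, a
Stekloff inequality, Sobolev embeddings with explicit constants, and maximal
regularity for the 3D-1D problem. We know of no other proof; the recent work
of Taylor-LaPole, Gideon, Riviere and Vargun~\cite{TGRV} on this model
concerns the discretization error.

Here, we show that these tools can be dispensed with. Our findings are the
following.
\begin{itemize}
\item The trace inequality on the vessel wall follows by integrating along
  rays, and the derivative of a cross-section average by a change of variables
  (Section~\ref{sec:ineq}).
\item The error in the vessel solves the vessel equation with a small
  right-hand side, so the basic energy estimate controls it. If $\xi$ is
  bounded below, even this comparison is unnecessary
  (Section~\ref{sec:vessel}).
\item The solution of the problem without a vessel, \emph{restricted} to
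  $\Os$, satisfies the same differential equation as $c_s$. The two differ only
  through a flux on the vessel boundary, which the trace inequality shows to be
  small (Section~\ref{sec:surr}).
\end{itemize}
Sections~\ref{sec:notation} and~\ref{sec:models} fix the setting. A few
hypotheses are used in~\cite{MZKR} without being listed in the statements. We
make them explicit, and compare hypotheses after each proposition.

From~\cite{MZKR} we borrow the vessel-free solution and the idea of testing
the 1D equation with an average. Combining averages with energy estimates is
classical for thin domains~\cite{HR}, and Miura~\cite{Miura} uses
Jacobian-weighted averages on moving ones. The argument along rays appears for
closed tubes of constant radius in Mori and Ohm~\cite[Appendix~A.1]{MO}.

\section{Notation and preliminaries}\label{sec:notation}

\subsection{Function spaces and norms}

For a domain, surface or curve $O$, we write $(\cdot,\cdot)_O$ and
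$\|\cdot\|_O$ for the $L^2$ inner product and norm, and $\|\cdot\|_{1,O}$ for
the $H^1$ norm. We suppress the dependence of $O$ on time and set
\begin{equation*}
  \|v\|_{L^2H^k(O)}^2=\int_0^T\|v\|_{H^k(O(t))}^2\dd t,\qquad
  \|v\|_{E(O)}=\sup_{0\le t\le T}\|v\|_{O(t)}+\|v\|_{L^2H^1(O)},
\end{equation*}
with $L^2L^2=L^2H^0$. The essential supremum over space and time is
$\|\cdot\|_\infty$.

\subsection{The geometrical setting}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $\Lambda=(0,L)$. The
centerline $\bm\lambda:[0,L]\to\Omega$ is an injective $C^2$ curve of unit
speed, which we continue slightly past its ends. As in the error analysis
of~\cite{MZKR}, cross-sections are discs or annuli. We may therefore choose
any orthonormal normal frame, and we take one with
$\bm d_i'=-\kappa_i\bm\lambda'$, where
$\kappa_i=\bm\lambda''\cdot\bm d_i$~\cite{Bishop}. For a fixed small
$\rho\le1/2$, the map
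$(s,y)\mapsto\bm\lambda(s)+y_1\bm d_1(s)+y_2\bm d_2(s)$ is a $C^1$
diffeomorphism of $[-\rho,L+\rho]\times\{|y|\le\rho\}$ onto a set
$\overline U\subset\Omega$. In these coordinates,
\begin{equation}\label{eq:coords}
  \mathrm dx=J\dd y\dd s,\qquad
  \nabla v=J^{-1}\partial_sv\,\bm\lambda'+\sum_i\partial_{y_i}v\,\bm d_i,
  \qquad J=1-\kappa\cdot y\in[\tfrac12,2].
\end{equation}
We write $(r,\theta)$ for the polar coordinates of $y$.

The radii $0\le R_1<R_2$ are Lipschitz functions on $[0,L]\times[0,T]$. The
cross-section $\Theta(s,t)$ is either the disc $\{r<R_2\}$, with
$R_1\equiv0$, or the annulus $\{R_1<r<R_2\}$, with
$\gamma\le R_1/R_2\le1-\gamma$ for a fixed $\gamma>0$. This is the scaling
of~\cite[Section~6]{MZKR}. Put $A=|\Theta|$, $P=2\pi R_2$, and
\begin{equation*}
  \Ov=\{s\in\Lambda,\ y\in\Theta\},\qquad
  B=\{s\in\Lambda,\ r<R_2\},\qquad \Os=\Omega\setminus\overline B .
\end{equation*}
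The small parameters are
\begin{equation*}
  \epsilon=2\|R_2\|_\infty\le\rho/2,\qquad
  \delta=(\epsilon|\ln\epsilon|)^{1/2},\qquad
  \epsilon_s=\|\partial_sR_1\|_\infty+\|\partial_sR_2\|_\infty .
\end{equation*}
Let $\Sigma$ be the lateral boundary of $\Ov$, and $\Gamma$ its outer part
$r=R_2$. The surface element on $r=R_i$ is
$(J^2+|\partial_sR_i|^2)^{1/2}R_i\dd\theta\dd s$. On $\Gamma$ we abbreviate it
to $\sigma R_2\dd\theta\dd s$.

The domains $\Ov(t)$ and $\Os(t)$ are carried by the flow of a smooth,
compactly supported field $\bm w$ that leaves $\Omega$ invariant. Thus, with
$\bm n$ the outer normal, Reynolds' formula
\begin{equation}\label{eq:reynolds}
  \frac{\mathrm d}{\mathrm dt}\int_Ov
  =\int_O\partial_tv+\int_{\partial O}v\,\bm w\cdot\bm n,
  \qquad O\in\{\Ov,B\},
\end{equation}
holds for $v\in H^1(U\times(0,T))$. The two ends of the vessel lie in fixed
planes, so $\bm w\cdot\bm n=0$ there.

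We write $a\lesssim b$ if $a\le Kb$. The constant $K$ may depend on $\Omega$,
$\bm\lambda$, $\rho$, $\gamma$ and $T$, on upper bounds for $\epsilon_s$,
$\|\bm w\|_\infty$ and $\|\nabla\cdot\bm w\|_\infty$, and on the assumed bounds
for the material parameters, but not on $\epsilon$. For instance,
$1/2\le\sigma\lesssim1$ and $|\sigma-1|\lesssim\epsilon+\epsilon_s^2$.

We use the three averages
\begin{equation*}
  \avg v=\frac1A\int_\Theta v\dd y,\qquad \Pi v=\avg{Jv},\qquad
  \bar v=\frac1{2\pi}\int_0^{2\pi}v(s,R_2,\theta)\dd\theta .
\end{equation*}
A function $g=g(s)$ is also regarded as a function on $U$. By symmetry
$\avg J=1$, and hence
\begin{equation}\label{eq:proj}
  \int_\Ov g=\int_\Lambda Ag,\qquad (g,v-\Pi v)_\Ov=0 .
\end{equation}

\section{The 3D-3D and 3D-1D transport models}\label{sec:models}

\subsection{Assumptions on material parameters}

The scalars $D_v\ge\nu>0$ and $\xi\ge0$ are bounded functions of $(s,t)$. The
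velocity $\bm u_v$ is bounded. We split it as
$\bm u_v=u_{v,s}\bm\lambda'+\bm u_\perp$ with
$u_{v,s}=\bm u_v\cdot\bm\lambda'$, and assume a bound for
$K_u=\operatorname{ess\,sup}_{s,t}\|u_{v,s}\|_{H^1(\Theta)}$.

To be posed at all, the 3D-1D model needs $D_s$, $\bm u_s$, $f_s$ and the
initial value $c_s^0$ on all of $\Omega$. We allow any extensions of these
data and keep the same symbols for them. The field $\bm u_s$ and the matrix
$D_s$ are bounded, and $D_s$ has ellipticity constant $\nu$. The size of the
data is measured by
\begin{equation*}
  M=\|c_v^0\|_{\Omega_v(0)}+\|c_s^0\|_\Omega
   +\|f_v\|_{L^2L^2(\Ov)}+\|f_s\|_{L^2L^2(\Omega)}<\infty .
\end{equation*}

\subsection{Weak formulations}

Let $O$ be $\Ov$, $\Os$ or $\Omega$, with $(D,\bm u)=(D_v,\bm u_v)$ in the
first case and $(D_s,\bm u_s)$ otherwise. Let $X(t)$ consist of the functions
in $H^1(O(t))$ that vanish on $\partial O\cap\partial\Omega$, and let $L^2_X$
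and $L^2_{X'}$ be the associated evolving Bochner spaces~\cite{AES}. Set
\begin{equation*}
  \Lop_O(v,\phi)=-(v,\partial_t\phi)_O+(D\nabla v-\bm uv,\nabla\phi)_O .
\end{equation*}
The symbol $\doteq$ means that both sides have the same integral over $(0,T)$
for every test function $\phi\in C_c^\infty(\Omega\times(0,T))$.

Let $v\in L^2_X$ and $\ell\in L^2_{X'}$. With
$\dot\phi=\partial_t\phi+\bm w\cdot\nabla\phi$, the weak material derivative
is defined by
$\langle\dot v,\phi\rangle\doteq-(v,\dot\phi+\phi\nabla\cdot\bm w)_O$; our test
functions suffice here by density. Therefore $\Lop_O(v,\phi)\doteq\ell(\phi)$
holds if and only if $\dot v\in L^2_{X'}$ and, for a.e.~$t$ and all
$\phi\in X(t)$,
\begin{equation}\label{eq:material}
  \langle\dot v,\phi\rangle+(v\nabla\cdot\bm w,\phi)_O
  +(D\nabla v-(\bm u-\bm w)v,\nabla\phi)_O=\ell(\phi).
\end{equation}
This is the notion of solution used in~\cite{MZKR}. We need one fact about it,
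the transport theorem~\cite[Theorem~2.40]{AES}: if $v\in L^2_X$ and
$\dot v\in L^2_{X'}$, then $v$ is continuous in time with values in $L^2$, and
$\|v\|_O^2$ is absolutely continuous with
\begin{equation}\label{eq:transport}
  \frac{\mathrm d}{\mathrm dt}\|v\|_O^2
  =2\langle\dot v,v\rangle+(v\nabla\cdot\bm w,v)_O .
\end{equation}

The 3D-3D solution $(c_v,c_s)$ has initial values $(c_v^0,c_s^0)$ and
satisfies
\begin{subequations}\label{eq:3d3d}
\begin{align}
  \Lop_\Ov(c_v,\phi)&\doteq(f_v,\phi)_\Ov-(\xi(c_v-c_s),\phi)_\Gamma,
  \label{eq:cv}\\
  \Lop_\Os(c_s,\phi)&\doteq(f_s,\phi)_\Os+(\xi(c_v-c_s),\phi)_\Gamma.
  \label{eq:cs}
\end{align}
\end{subequations}
The 3D-1D solution consists of $c\in L^2(0,T;H^1_0(\Omega))$ and
$\cc\in L^2(0,T;H^1(\Lambda))\cap H^1(0,T;H^1(\Lambda)')$, with initial values
$c_s^0$ and $\avg{c_v^0}$. In terms of the fluxes
\begin{equation*}
  q=D_v\partial_s\cc-\avg{u_{v,s}}\cc,\qquad j=\xi(\cc-\bar c),
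\end{equation*}
it satisfies
\begin{subequations}\label{eq:3d1d}
\begin{align}
  \Lop_\Omega(c,\phi)&\doteq(f_s,\phi)_\Omega+(Pj,\bar\phi)_\Lambda,
  \label{eq:c}\\
  \langle\partial_t(A\cc),g\rangle+(Aq,\partial_sg)_\Lambda
  &=(A\avg{f_v},g)_\Lambda-(Pj,g)_\Lambda
  \quad\forall g\in H^1(\Lambda). \label{eq:chat}
\end{align}
\end{subequations}
This is the model of~\cite{MZKR} with the flat profile $w_c=1$, for which the
error estimates there are stated.

\section{Inequalities in and around a thin vessel}\label{sec:ineq}

\begin{lemma}[Deviation from the average]\label{lem:poincare}
For $v\in H^1(\Theta)$ and $\mu\in\{\avg v,\Pi v\}$,
\begin{equation}\label{eq:section}
  \|v-\mu\|_\Theta^2+R_2\|v-\mu\|_{\partial\Theta}^2
  \lesssim R_2^2\|\nabla_yv\|_\Theta^2 .
\end{equation}
Consequently, for $v\in H^1(\Ov)$,
\begin{equation}\label{eq:poincare}
  \|v-\mu\|_\Ov\lesssim\epsilon\|\nabla v\|_\Ov,\qquad
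  \|v-\mu\|_\Sigma\lesssim\epsilon^{1/2}\|\nabla v\|_\Ov .
\end{equation}
\end{lemma}
\begin{proof}
After dilation by $1/R_2$, either $\Theta$ is the unit disc, or a map affine
in $r$ takes it onto $\{1<r<2\}$ with a bi-Lipschitz constant depending only
on $\gamma$. The Poincar\'e and trace inequalities on these two fixed domains
give~\eqref{eq:section} with some constant $m$ in place of $\mu$. Now use
$|\mu-m|\le2A^{-1/2}\|v-m\|_\Theta$ and $R_2^2\lesssim A$. Integrating in $s$
gives~\eqref{eq:poincare}.
\end{proof}

\begin{lemma}[Derivative of the average]\label{lem:leibniz}
If $v$ is Lipschitz in $(s,y,t)$, then $\avg v$ is Lipschitz in $(s,t)$, and
$|\partial_s\avg v-\avg{\partial_sv}|\le\epsilon_s\avg{|\nabla_yv|}$ almost
everywhere.
\end{lemma}
\begin{proof}
Parametrize the cross-section by area:
\begin{equation*}
  \avg v=\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^1v(s,r_a,\theta)\dd a\dd\theta,
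  \qquad r_a=\big((1-a)R_1^2+aR_2^2\big)^{1/2}.
\end{equation*}
Since $r_a$ is the length of the vector $(\sqrt{1-a}\,R_1,\sqrt a\,R_2)$, it
is Lipschitz uniformly in $a$, with $|\partial_sr_a|\le\epsilon_s$.
Differentiate under the integral sign.
\end{proof}

\begin{lemma}[Traces from the outside]\label{lem:trace}
Let $U_s=U\cap\Os$. For $v\in H^1(U_s)$,
\begin{equation}\label{eq:trace}
  \|v\|_{\partial B}+\|\bar v\|_\Gamma\lesssim\delta\|v\|_{1,U_s},\qquad
  \|v-\bar v\|_\Gamma\lesssim\epsilon^{1/2}\|\nabla v\|_{U_s}.
\end{equation}
\end{lemma}
\begin{proof}
By density, take $v$ of class $C^1$. Fix $s\in\Lambda$ and $\theta$, and write
$R=R_2$. For $\rho/2<\tau<\rho$, the Cauchy--Schwarz inequality along the ray
gives
\begin{equation*}
  v(R)^2\le2v(\tau)^2+2\ln(\tau/R)\int_R^\tau|\partial_rv|^2\,r\dd r .
\end{equation*}
Average over $\tau$ and multiply by $R$. Since $R\le R|\ln R|\le\delta^2$,
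\begin{equation*}
  R\,v(R)^2\lesssim\delta^2\int_R^\rho(v^2+|\partial_rv|^2)\,r\dd r .
\end{equation*}
Integrating in $\theta$ and $s$ bounds $\|v\|_\Gamma$, and
$\|\bar v\|_\Gamma\lesssim\|v\|_\Gamma$ by Jensen's inequality.

The end $\Gamma_0$ of $B$ at $s=0$ lies in the boundary of the fixed Lipschitz
domain $Z=U\cap\{s<0\}\subset U_s$. The trace map
$H^1(Z)\to L^4(\partial Z)$ is bounded~\cite[Chapter~2]{Necas}, so
\begin{equation*}
  \|v\|_{\Gamma_0}^2\le|\Gamma_0|^{1/2}\|v\|_{L^4(\partial Z)}^2
  \lesssim\epsilon\|v\|_{1,Z}^2 .
\end{equation*}
The other end is treated alike. For the second inequality, apply
\eqref{eq:section} on the annulus $\{R<r<2R\}$, note that $\bar v$ is the best
constant approximation of $v$ on the circle $r=R$, and integrate in $s$.
\end{proof}

\section{Analysis of the modelling error}

\subsection{Stability of the forward problems}

\begin{lemma}[Energy estimate]\label{lem:energy}
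Let $v\in L^2_X$ and $\ell\in L^2_{X'}$ satisfy
$\Lop_O(v,\phi)\doteq\ell(\phi)$. Suppose that
$\ell(v)\le-b^2+\eta\,(\|v\|_{1,O}+b)$ for a.e.~$t$, with nonnegative
$b,\eta\in L^2(0,T)$. Then
\begin{equation*}
  \|v\|_{E(O)}+\|b\|_{L^2(0,T)}\lesssim\|v(0)\|_{O(0)}+\|\eta\|_{L^2(0,T)} .
\end{equation*}
\end{lemma}
\begin{proof}
Take $\phi=v$ in~\eqref{eq:material} and use~\eqref{eq:transport} to get
\begin{equation}\label{eq:energy}
  \frac12\frac{\mathrm d}{\mathrm dt}\|v\|_O^2+\nu\|v\|_{1,O}^2
  \le K\|v\|_O\|v\|_{1,O}+\ell(v).
\end{equation}
By Young's inequality,
$\frac{\mathrm d}{\mathrm dt}\|v\|_O^2+\nu\|v\|_{1,O}^2+b^2
\le K(\|v\|_O^2+\eta^2)$. Apply Gr\"onwall's inequality.
\end{proof}

\begin{lemma}[Uniform bounds]\label{lem:uniform}
The energy norms of $c_v$, $c_s$, $c$ and $\cc$ (the last over $\Ov$), and the
$L^2L^2(\Gamma)$ norms of $\xi^{1/2}c_v$ and $\xi^{1/2}\cc$, are all
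$\lesssim M$.
\end{lemma}
\begin{proof}
Add~\eqref{eq:energy} for $c_v$ and for $c_s$. The exchange terms sum to
$-\|\xi^{1/2}(c_v-c_s)\|_\Gamma^2$. Young's and Gr\"onwall's inequalities thus
bound both energy norms and $\|\xi^{1/2}(c_v-c_s)\|_{L^2L^2(\Gamma)}$.

Next, \eqref{eq:reynolds} and~\eqref{eq:proj} give
$\int_\Lambda g\,\partial_tA=\int_\Ov\nabla\cdot(g\bm w)$ for
$g\in H^1(\Lambda)$. Testing~\eqref{eq:chat} with $\cc$ therefore yields
\begin{equation}\label{eq:energy1d}
  \frac12\frac{\mathrm d}{\mathrm dt}\|\cc\|_\Ov^2
  +\frac12\int_\Ov\nabla\cdot(\cc^2\bm w)+(q,\partial_s\cc)_\Ov
  =(\avg{f_v},\cc)_\Ov-(Pj,\cc)_\Lambda .
\end{equation}
This implies an inequality of the form~\eqref{eq:energy}, with $\nu/4$ in
place of $\nu$. Add it to~\eqref{eq:energy} for $c$. The exchange terms sum to
$-\int_\Lambda\xi P(\cc-\bar c)^2$, and we argue as before. Finally,
\eqref{eq:trace} bounds $c_s$ and $\bar c$ on $\Gamma$, and the triangle
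inequality completes the proof.
\end{proof}

\subsection{Model error in the vessel}\label{sec:vessel}

\begin{prop}[Model error in the vessel]\label{prop:vessel}
Let $(c_v,c_s)$ solve~\eqref{eq:3d3d}, let $(c,\cc)$ solve~\eqref{eq:3d1d},
and put
\begin{align*}
  C_0&=\|f_v\|_{L^2H^1(\Ov)}+\|\nabla c_v^0\|_{\Omega_v(0)},\\
  C_1&=(K_u+\|\bm w\|_\infty)\|\cc\|_{L^2L^2(\Gamma)}+\|\cc\|_{L^2H^1(\Ov)}
       +\|\xi(\cc-\bar c)\|_{L^2L^2(\Gamma)},\\
  C_2&=\|\xi\|_\infty^{1/2}\big(\|c_s\|_{L^2H^1(\Os)}
       +\|c\|_{L^2H^1(\Omega)}\big),\qquad
  C_3=\|\xi^{1/2}(\cc-\bar c)\|_{L^2L^2(\Gamma)} .
\end{align*}
Then $C_2+C_3\lesssim M$, and the following hold.
\begin{enumerate}
\item[(i)] If $\bm\lambda''$ is Lipschitz, then for every $\xi\ge0$,
\begin{equation}\label{eq:vessel}
  \|c_v-\cc\|_{E(\Ov)}\lesssim\epsilon C_0
  +(\epsilon^{1/2}+\|\bm u_\perp\|_\infty+\epsilon_s)C_1+\delta C_2
  +\|\sigma-1\|_\infty C_3 .
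\end{equation}
Here $\delta C_2$ may be replaced by
$\epsilon^{1/2}C_2+\|\bar c_s-\bar c\|_{L^2L^2(\Gamma)}$.
\item[(ii)] If $\xi\ge\xi_0>0$, then for every $C^2$ centerline we have
$C_1\lesssim M$ and
\begin{equation}\label{eq:vessel2}
  \|c_v-\cc\|_{L^2L^2(\Ov)}\lesssim\epsilon C_0+\epsilon^{1/2}(C_1+C_2).
\end{equation}
\end{enumerate}
\end{prop}

We first compare this with~\cite[Proposition~7.1]{MZKR}. The constant $C_1$
there has $\partial\Ov$ in place of $\Gamma$, and one more term that is
$\lesssim\|\cc\|_{L^2H^1(\Ov)}$. It is at least as large as ours. It also
obeys the same uniform bound, because $R_1\le R_2$ and because
$|\partial_sA|\le\epsilon_sP$ gives
$\max_sA\cc^2\lesssim\|\cc\|_{1,\Ov}^2+\|\cc\|_\Gamma^2$.

The proof in~\cite{MZKR} uses a positive lower bound for $\xi$ when it bounds
$C_1$, and this cannot simply be dropped. Take a straight cylinder at rest,
with $\bm w\ne0$ elsewhere, and let $\xi$, $\bm u_v$ and $f_v$ vanish. Then
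$c_v=\cc=|\Ov|^{-1/2}$ has data of norm one, while $C_1$ is of order
$\epsilon^{-1/2}$. With the lower bound, part~(ii) contains the whole of that
proposition, including its version without the logarithm, and it has no terms
in $\bm u_\perp$ or $\epsilon_s$.

That proof also computes with $J=\sigma=1$, as for a straight cylinder.
Part~(i) recovers its inequalities for every $\xi\ge0$, in a stronger norm and
with curvature accounted for. The last term of~\eqref{eq:vessel} is
$\lesssim(\epsilon+\epsilon_s^2)M$. It is absent if, as in~\cite{MZKR},
integrals over $\Gamma$ are taken with respect to $R_2\dd\theta\dd s$. Thus
either part alone covers the case treated there. We claim no error bound when
both hypotheses fail at once.

\begin{proof}
The uniform bounds follow from Lemma~\ref{lem:uniform} and~\eqref{eq:trace}.
Steps~I and~II prove~(i). Step~III proves~(ii) independently of them.

\emph{Step I: the equation for $e=c_v-\cc$.} Let $\phi$ be a test function.
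On $\Ov$ we have $|J-1|+|\partial_sJ|\lesssim\epsilon$ and
$|\nabla_yJ|\lesssim1$. By Lemma~\ref{lem:leibniz} for $J\phi$, the function
$\Pi\phi$ is Lipschitz and
\begin{equation}\label{eq:commute}
  \|\partial_s\Pi\phi-\avg{\partial_s\phi}\|_\Ov
  \lesssim(\epsilon+\epsilon_s)\|\phi\|_{1,\Ov}.
\end{equation}
Test~\eqref{eq:chat} with $\Pi\phi$, integrate by parts in time, and
use~\eqref{eq:proj}:
\begin{equation}\label{eq:lifted}
  -(\cc,\partial_t\Pi\phi)_\Ov+(q,\partial_s\Pi\phi)_\Ov
  \doteq(\avg{f_v},\phi)_\Ov-(j/\sigma,\Pi\phi)_\Gamma .
\end{equation}
Next, differentiate $(g,\phi-\Pi\phi)_\Ov=0$ in time by~\eqref{eq:reynolds},
with $g$ fixed. By separability, the result holds for a.e.~$t$ and all
$g\in H^1(\Lambda)$ at once. Choosing $g=\cc(t)$ gives
\begin{equation}\label{eq:time}
  (\cc,\partial_t\Pi\phi-\partial_t\phi)_\Ov
  =(\cc\,\bm w\cdot\bm n,\phi-\Pi\phi)_\Sigma .
\end{equation}
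Finally, \eqref{eq:coords} shows that
$(q\bm\lambda',\nabla\phi)_\Ov=(q,\avg{\partial_s\phi})_\Ov$ and that
$D_v\nabla\cc-\bm u_v\cc=q\bm\lambda'+\bm G$, where
\begin{equation*}
  \bm G=D_v(J^{-1}-1)\partial_s\cc\,\bm\lambda'
  -(u_{v,s}-\avg{u_{v,s}})\cc\,\bm\lambda'-\bm u_\perp\cc .
\end{equation*}
Together with~\eqref{eq:lifted} and~\eqref{eq:time}, this determines
$\Lop_\Ov(\cc,\phi)$. Subtract it from~\eqref{eq:cv}, writing
$\xi(c_v-c_s)=\xi e+j-\xi(c_s-\bar c)$. We obtain
$\Lop_\Ov(e,\phi)\doteq-(\xi e,\phi)_\Gamma+W_1+W_2+W_3+W_4$ with
\begin{align*}
  W_1&=(f_v-\avg{f_v},\phi)_\Ov,\\
  W_2&=(q,\partial_s\Pi\phi-\avg{\partial_s\phi})_\Ov-(\bm G,\nabla\phi)_\Ov,\\
  W_3&=-(\cc\,\bm w\cdot\bm n,\phi-\Pi\phi)_\Sigma
       -(j/\sigma,\phi-\Pi\phi)_\Gamma,\\
  W_4&=(\xi(c_s-\bar c)+(\sigma^{-1}-1)j,\phi)_\Gamma .
\end{align*}

\emph{Step II: the energy estimate.} By~\eqref{eq:section},
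\begin{equation*}
  \|(u_{v,s}-\avg{u_{v,s}})\cc\|_\Ov^2\lesssim K_u^2\int_\Lambda R_2^2\cc^2
  \lesssim\epsilon K_u^2\|\cc\|_\Gamma^2 .
\end{equation*}
Using also~\eqref{eq:poincare}, \eqref{eq:commute} and
$\|\cc\|_\Sigma\lesssim\|\cc\|_\Gamma$, we find
\begin{align*}
  |W_1|&\lesssim\epsilon\|\nabla f_v\|_\Ov\|\phi\|_\Ov,\\
  |W_2|&\lesssim\big((\epsilon+\epsilon_s+\|\bm u_\perp\|_\infty)
        \|\cc\|_{1,\Ov}+\epsilon^{1/2}K_u\|\cc\|_\Gamma\big)\|\phi\|_{1,\Ov},\\
  |W_3|&\lesssim\epsilon^{1/2}\big(\|\bm w\|_\infty\|\cc\|_\Gamma
        +\|j\|_\Gamma\big)\|\nabla\phi\|_\Ov,\\
  |W_4|&\lesssim\big(\|\xi^{1/2}(c_s-\bar c)\|_\Gamma
        +\|\sigma-1\|_\infty\|\xi^{1/2}(\cc-\bar c)\|_\Gamma\big)
        \|\xi^{1/2}\phi\|_\Gamma .
\end{align*}
In particular, the $W_i$ extend to elements of $L^2_{X'}$. Hence
Lemma~\ref{lem:energy} applies to $e$, with $b=\|\xi^{1/2}e\|_\Gamma$ and with
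$\eta$ a multiple of the sum of the four prefactors.
By~\eqref{eq:poincare}, $\|e(0)\|_{\Omega_v(0)}\lesssim\epsilon C_0$. It
remains to bound $\|\xi^{1/2}(c_s-\bar c)\|_{L^2L^2(\Gamma)}$. The first
inequality in~\eqref{eq:trace} bounds it by $K\delta C_2$. The second bounds
it by $K(\epsilon^{1/2}C_2+\|\bar c_s-\bar c\|_{L^2L^2(\Gamma)})$. This
proves~(i).

\emph{Step III: the case $\xi\ge\xi_0$.} We show that $\cc$ and $c_v$ each
obey the bound~\eqref{eq:vessel2}. Since $A\le\epsilon P$, we have
$\|\avg v\|_\Ov\lesssim\epsilon^{1/2}\|\avg v\|_\Gamma$, and
\eqref{eq:poincare} gives
\begin{equation}\label{eq:friedrichs}
  \|v\|_\Ov\lesssim\epsilon^{1/2}\big(\|\xi^{1/2}v\|_\Gamma
  +\|\nabla v\|_\Ov\big),\qquad v\in H^1(\Ov).
\end{equation}
Put $C=C_1+C_2$. From $\cc=j/\xi+\bar c$ we get
$\|\cc\|_{L^2L^2(\Gamma)}\lesssim C$, and so
$\|\cc\|_{L^2L^2(\Ov)}\lesssim\epsilon^{1/2}C$. Then,
by~\eqref{eq:energy1d},
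\begin{equation*}
  \|\cc(0)\|_{\Omega_v(0)}^2\le\frac1T\int_0^T\|\cc\|_\Ov^2
  +\int_0^T\Big|\frac{\mathrm d}{\mathrm dt}\|\cc\|_\Ov^2\Big|
  \lesssim C^2+\epsilon^{1/2}C_0C .
\end{equation*}
With~\eqref{eq:poincare}, it follows that
$\|c_v^0\|_{\Omega_v(0)}\lesssim C+\epsilon^{1/2}C_0$.
By~\eqref{eq:friedrichs}, Lemma~\ref{lem:energy} applies to~\eqref{eq:cv} with
$b=\|\xi^{1/2}c_v\|_\Gamma$ and
$\eta=K\epsilon^{1/2}\|f_v\|_\Ov+\|\xi^{1/2}c_s\|_\Gamma$. It yields
\begin{equation*}
  \|c_v\|_{E(\Ov)}+\|\xi^{1/2}c_v\|_{L^2L^2(\Gamma)}
  \lesssim C+\epsilon^{1/2}C_0 .
\end{equation*}
One more use of~\eqref{eq:friedrichs} gives
$\|c_v\|_{L^2L^2(\Ov)}\lesssim\epsilon^{1/2}C+\epsilon C_0$.
\end{proof}

\subsection{Model error in the surrounding domain}\label{sec:surr}

Following~\cite{MZKR}, let $c_r\in L^2(0,T;H^1_0(\Omega))$ be the solution of
the standard parabolic problem without a vessel:
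\begin{equation}\label{eq:cr}
  \Lop_\Omega(c_r,\phi)\doteq(f_s,\phi)_\Omega,\qquad c_r(0)=c_s^0 .
\end{equation}
We use only its interior regularity,
\begin{equation}\label{eq:reg}
  \|\partial_tc_r\|_{L^2L^2(U)}+\|c_r\|_{L^2H^2(U)}\lesssim N_1,\qquad
  N_1=\|f_s\|_{L^2L^2(\Omega)}+\|c_s^0\|_{1,\Omega}.
\end{equation}
The proof in~\cite{MZKR} quotes this estimate on all of a convex $\Omega$,
which presupposes some smoothness of $D_s$. In Appendix~\ref{app:reg} we
derive~\eqref{eq:reg} from Lemma~\ref{lem:energy}, without convexity, when
\begin{equation}\label{eq:coeff}
  D_s,\ \bm u_s\in L^\infty(0,T;W^{1,p}(\Omega))\quad\text{for some }p>3 .
\end{equation}
This includes coefficients that are Lipschitz or $H^2$ in space and merely
measurable in time.

\begin{prop}[Model error in the surroundings]\label{prop:surr}
Assume~\eqref{eq:coeff}. More generally, it suffices that~\eqref{eq:reg} holds
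and that $D_s(t),\bm u_s(t)\in H^1(\Omega)$ for a.e.~$t$. Then
\begin{equation}\label{eq:surr}
  \|c_s-c\|_{E(\Os)}\lesssim\epsilon|\ln\epsilon|\,N_1
  +(\epsilon|\ln\epsilon|)^{1/2}N_2,
\end{equation}
where
\begin{equation*}
  N_2=\|\xi^{1/2}c_v\|_{L^2L^2(\Gamma)}+\|c\|_{L^2H^1(\Omega)}
  +\|\xi^{1/2}\cc\|_{L^2L^2(\Gamma)}\lesssim M .
\end{equation*}
\end{prop}

The model in~\cite{MZKR} is posed with $H^1$-bounded extensions of the data.
For any such extension (Appendix~\ref{app:ext} constructs one),
$N_1\lesssim\|f_s\|_{L^2H^1(\Os)}+\|c_s^0\|_{1,\Omega_s(0)}$, which is the
constant $N_1$ used there. Thus~\eqref{eq:surr} gives
\cite[Proposition~7.2]{MZKR} in a stronger norm and without its term of order
$\epsilon^{2/3}$. It holds for every $C^2$ centerline and every $\xi\ge0$.

\begin{proof}
Lemma~\ref{lem:uniform} gives $N_2\lesssim M$. We compare both $c$ and $c_s$
with $c_r$; both differences vanish at $t=0$.

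\emph{Step I: $c-c_r$.} We have
$\Lop_\Omega(c-c_r,\phi)\doteq(Pj,\bar\phi)_\Lambda$. By~\eqref{eq:trace},
$|(Pj,\bar\phi)_\Lambda|\lesssim\delta\|j\|_\Gamma\|\phi\|_{1,\Omega}$ and
$\|j\|_{L^2L^2(\Gamma)}\lesssim N_2$. Lemma~\ref{lem:energy} with $b=0$ gives
$\|c-c_r\|_{E(\Omega)}\lesssim\delta N_2$.

\emph{Step II: $c_s-c_r$.} Let $\bm F=D_s\nabla c_r-\bm u_sc_r$. Its entries
are sums of products of $H^1(U)$ functions, so $\bm F\in W^{1,1}(U)$ for
a.e.~$t$. Moreover, $\partial_tc_r-\nabla\cdot\bm F=f_s$ a.e.~in $U$. The
divergence theorem and~\eqref{eq:reynolds} give
\begin{equation*}
  \int_B\big({-c_r}\partial_t\phi+\bm F\cdot\nabla\phi-f_s\phi\big)
  =\int_B\big(\nabla\cdot(\phi\bm F)-\partial_t(c_r\phi)\big)
  \doteq(F_n,\phi)_{\partial B},
\end{equation*}
where $F_n=(\bm F+c_r\bm w)\cdot\bm n$. Removing this contribution
from~\eqref{eq:cr} leaves
$\Lop_\Os(c_r,\phi)\doteq(f_s,\phi)_\Os-(F_n,\phi)_{\partial B}$.
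By~\eqref{eq:cs}, the difference $e=c_s-c_r$ therefore satisfies
\begin{equation*}
  \Lop_\Os(e,\phi)\doteq-(\xi e,\phi)_\Gamma+(\xi(c_v-c_r),\phi)_\Gamma
  +(F_n,\phi)_{\partial B}.
\end{equation*}
By~\eqref{eq:trace}, Lemma~\ref{lem:energy} applies with $b=0$ and
$\eta=K\delta(\|\xi(c_v-c_r)\|_\Gamma+\|F_n\|_{\partial B})$. On $\partial B$
we have $|F_n|\lesssim|c_r|+|\nabla c_r|$. Applying~\eqref{eq:trace} once
more, now to $c_r$ and $\nabla c_r$, we obtain
\begin{equation*}
  \eta\lesssim\delta\|\xi^{1/2}c_v\|_\Gamma+\delta^2\|c_r\|_{H^2(U)} .
\end{equation*}
Hence $\|e\|_{E(\Os)}\lesssim\delta N_2+\delta^2N_1$ by~\eqref{eq:reg}. The
triangle inequality gives~\eqref{eq:surr}.
\end{proof}

\begin{remark}[Removing the logarithm]
In~\cite{MZKR}, the logarithm in the vessel estimate is removed under the
extra hypothesis $\|\bar c_s-\bar c\|_{L^2L^2(\Gamma)}\lesssim\epsilon^{1/2}$.
In the setting of Proposition~\ref{prop:surr} this hypothesis always holds,
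since~\eqref{eq:trace} and~\eqref{eq:surr} give
$\|\bar c_s-\bar c\|_{L^2L^2(\Gamma)}\lesssim\epsilon|\ln\epsilon|(N_1+N_2)$.
\end{remark}

\section{Conclusions and outlook}

Both modelling error estimates follow from the forward energy estimate and the
three lemmas of Section~\ref{sec:ineq}. The proof also shows that, when $\xi$
is bounded below, the known $L^2$ bound in the vessel is satisfied by each of
the two concentrations separately. Estimates of the error relative to the
vessel volume would therefore be a natural next step.

\appendix
\section{Technical estimates}

Both facts below are standard. We include them to keep the paper
self-contained.

\subsection{Interior regularity}\label{app:reg}

We show that~\eqref{eq:coeff} implies~\eqref{eq:reg}, by the method of
difference quotients (cf.~\cite[Section~6.3]{Evans}). Lemma~\ref{lem:energy}
gives $\|c_r\|_{E(\Omega)}\lesssim N_1$. Fix $\chi\in C_c^\infty(\Omega)$ with
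$\chi=1$ on $U$. Then $z=\chi c_r$ solves
\begin{equation*}
  \partial_tz-\nabla\cdot(D_s\nabla z)=g,\qquad
  g=\chi f_s-\chi\nabla\cdot(\bm u_sc_r)-D_s\nabla c_r\cdot\nabla\chi
    -\nabla\cdot(c_rD_s\nabla\chi).
\end{equation*}
Unlabelled norms below are those of $L^2L^2(\Omega)$. Multiplication by a
$W^{1,p}$ function is bounded on $H^1$, so $\|g\|\lesssim N_1$.

For small $h\in\R^3$, write $v_h=(v(\cdot+h)-v)/|h|$. Then $z_h$ solves the
same equation with right-hand side
$g_h+\nabla\cdot((D_s)_h\nabla z(\cdot+h))$. Since
$|(g_h,\phi)_\Omega|\le\|g\|_\Omega\|\nabla\phi\|_\Omega$ and
$\|z_h(0)\|_\Omega\lesssim N_1$, Lemma~\ref{lem:energy} with $\bm u=0$ gives
\begin{equation*}
  \|\nabla z_h\|\lesssim N_1+\|(D_s)_h\nabla z(\cdot+h)\| .
\end{equation*}
Suppose first that $\nabla D_s$ is bounded near the support of $\chi$. Then
the right-hand side stays bounded as $h\to0$, so $z\in L^2H^2(\Omega)$.
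H\"older's inequality and interpolation of $\nabla z$ between $L^2$ and $L^6$
now give
\begin{equation*}
  \|\nabla^2z\|\lesssim N_1+N_1^{1-3/p}\|\nabla^2z\|^{3/p},
\end{equation*}
with a constant that involves only the $L^\infty(0,T;L^p)$ norm of
$\nabla D_s$. Hence $\|\nabla^2z\|\lesssim N_1$.

In general, mollify $D_s$ in space near the support of $\chi$. The mollified
coefficients keep their ellipticity and $W^{1,p}$ bounds and converge
uniformly. The solutions then converge in $E(\Omega)$ by
Lemma~\ref{lem:energy}, and the bound passes to the limit. Finally, the
equation for $z$ bounds $\partial_tz$.

\subsection{Extension of the data}\label{app:ext}

The proofs above use no extension operator. The following construction shows
only that data given on $\Os$ can be extended with an $H^1$ bound independent
of $\epsilon$ and $t$. See~\cite{SW} and~\cite[Appendix~B]{FGW} for related
ones.

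Let $v\in H^1(\Os)$, and continue $R=R_2$ as a constant past each end of
$\Lambda$. Let $m(s)$ be the mean of $v$ over $\{R<r<2R\}$, and set
\begin{equation*}
  v_1=m+\frac rR\big(v(s,2R-r,\theta)-m\big),\qquad r<R,\quad -\rho<s<L+\rho .
\end{equation*}
Then $v_1=v$ on $r=R$. On that annulus, Lemma~\ref{lem:poincare} controls
$(v-m)/R$ and Lemma~\ref{lem:leibniz} controls $m'$, so the $H^1$ norm of
$v_1$ is $\lesssim\|v\|_{1,\Os}$.

It remains to match the traces at the ends. On $\{s<0,\ r<R(0)\}$, the
function $z=v-v_1$ vanishes at $r=R(0)$. Its $L^2$ norm is therefore at most
$KR(0)$ times that of $\nabla z$. Let $h$ be a small fixed multiple of $R(0)$,
so that $1/2\le R(s)/R(0)\le2$ for $0<s<h$. In $B$, add to $v_1$ the function
\begin{equation*}
  \max\{1-s/h,0\}\;z\big({-s},\,yR(0)/R(s)\big)
\end{equation*}
and its counterpart at $s=L$. These corrections vanish on $\Gamma$ and have
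$H^1$ norm $\lesssim\|v\|_{1,\Os}$. The sum agrees with $v$ on all of
$\partial B$, and is the required extension.

\end{document}
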